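\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rt}{\varnothing}

\title[Balanced urns beyond positive recurrence]{Strong Convergence of Infinite Color Balanced Urns Beyond Positive Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study balanced P\'olya urns with countably many colors and an irreducible recurrent replacement matrix. Bandyopadhyay, Janson and Thacker proved a strong law under uniform ergodicity, and conjectured that ergodicity suffices. We show that the strong law extends into the null recurrent range. If the return time of the associated Markov chain has tail $O(k^{-2/3})$ and the urn starts with finitely many colors, then the amount of each color is almost surely asymptotic to an explicit deterministic sequence. The conjecture follows, for every initial configuration. The tail condition is optimal: if it is relaxed by any factor tending to infinity, there may be no deterministic normalization at all. We also give a sharp criterion in terms of return probabilities, and prove that the ratios of colors converge almost surely for every recurrent matrix.
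\end{abstract}

\maketitle

\section{Introduction}

The basic limit theorem for a P\'olya urn with finitely many colors and an irreducible replacement matrix says that the proportions of the colors converge almost surely; see \cite{AK,Ja04}. Balanced urns with infinitely many colors were developed by Bandyopadhyay and Thacker \cite{BT17,BT22} and by Mailler and Marckert \cite{MM}. Their general results give convergence in probability. Bandyopadhyay, Janson and Thacker \cite{BJT} obtained almost sure convergence for countably many colors when the replacement matrix is uniformly ergodic. In this paper we determine how heavy the tail of the return time of the associated chain may be before the strong law can fail. The boundary lies inside the null recurrent class.

\subsection{Model}
Let $S$ be a countable set of colors and $R$ an irreducible stochastic matrix on $S$. Let $U_0$ be a deterministic non-negative vector on $S$ of total mass $t\in(0,\infty)$. Given the past, the color $Z_n$ is drawn from the distribution $\mu_n:=U_n/(n+t)$, and
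\[
U_{n+1}=U_n+R_{Z_n},
\]
where $R_z$ is row $z$ of $R$. We write $N_{n,v}:=\sum_{k=0}^n\bone_{\{Z_k=v\}}$.

Throughout, the Markov chain with transition matrix $R$ is \emph{recurrent}. It may be periodic. Fix a reference color and call it $0$. Let $\nu$ be the invariant measure with $\nu_0=1$, and let $\tau$ be the first return time of the chain started at $0$. Put
\[
f_k:=\bP(\tau=k),\qquad \Fb(x):=\bP(\tau>x),\qquad u_k:=R^k(0,0),\qquad q_s(k):=e^{-s}\frac{s^k}{k!},
\]
with $u_k=q_s(k)=0$ for $k<0$. Let $P_s:=e^{s(R-I)}$. The normalizing sequence $a_n$ is given by
\begin{equation}\label{eq:an}
p(s):=P_s(0,0)=\sum_kq_s(k)u_k,\qquad a_n:=n\,p(\log n).
\end{equation}

\subsection{Main Results}

\begin{theorem}\label{thm:main}
Let $R$ be irreducible and recurrent, and let $U_0$ have finite support. Assume one of the following conditions.
\begin{itemize}
\item[(A)] $\Fb(k)=O(k^{-2/3})$.
\item[(B)] For some $\beta\in[0,2/3)$, we have $u_k=k^{-\beta+o(1)}$ as $k\to\infty$ through the multiples of the period.
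\end{itemize}
Then, for every $v\in S$,
\[
\frac{U_{n,v}}{a_n}\longrightarrow\nu_v\qquad\text{and}\qquad\frac{N_{n,v}}{a_n}\longrightarrow\nu_v\qquad\text{a.s.}
\]
\end{theorem}

Every positive recurrent chain satisfies (A). We deduce the statement conjectured in \cite[Conjecture 1.3]{BJT}, without aperiodicity.

\begin{cor}\label{cor:pos}
Let $R$ be irreducible and positive recurrent with stationary distribution $\pi$. For every $U_0$, both $U_n/(n+t)$ and $N_n/(n+1)$ converge to $\pi$ in $\ell_1$, a.s.
\end{cor}

Both conditions in Theorem \ref{thm:main} are sharp.

\begin{theorem}\label{thm:sharp}
Let $S=\{0,1,2,\dots\}$ and $U_0=\delta_0$. In each of the cases below there is an irreducible, aperiodic, recurrent matrix $R$ with the stated property for which
\begin{equation}\label{eq:fail}
\limsup_{n\to\infty}\frac{U_{n,0}}{\bE U_{n,0}}=\infty\qquad\text{a.s.}
\end{equation}
\begin{itemize}
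\item[(i)] $\Fb(k)\le\omega(k)k^{-2/3}$ for all $k\ge1$, where $\omega$ is any given positive sequence tending to infinity.
\item[(ii)] $u_k\sim k^{-\beta}/\Gamma(1-\beta)$, where $\beta$ is any given number in $[2/3,1)$.
\end{itemize}
For these urns there is no deterministic sequence $b_n>0$ such that $U_{n,0}/b_n$ has a limit in $(0,\infty)$ with positive probability.
\end{theorem}

The fluctuations in \eqref{eq:fail} affect all colors by the same factor. Indeed, ratios converge under recurrence alone.

\begin{theorem}\label{thm:ratio}
Let $R$ be irreducible and recurrent, and let $U_0$ be arbitrary. Then a.s., for all $v,z\in S$,
\[
\frac{\log U_{n,v}}{\log n}\longrightarrow1,\qquad
\frac{N_{n,v}}{U_{n,v}}\longrightarrow1,\qquad
\frac{U_{n,v}}{U_{n,z}}\longrightarrow\frac{\nu_v}{\nu_z}.
\]
\end{theorem}

\subsection{Background and Motivation}
The proof in \cite{BJT} bounds covariances of a branching Markov chain on the random recursive tree, and uses geometric mixing uniformly in the starting color. Mailler and Villemonais \cite{MV} proved a strong law by stochastic approximation, for general color spaces and without balance. They assume a geometric drift condition, and remark that their proof does not seem to extend to weaker drift conditions. Janson, Mailler and Villemonais \cite{JMV} obtained rates and fluctuations under a drift condition and a spectral gap. In our setting all these results require positive recurrence.

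For urns driven by random walks, almost sure convergence of the \emph{rescaled} configuration was proved in \cite{MM,Ja21,BR}. Such scaling limits do not determine the amount of a fixed color. Almost sure local results for lattice branching random walks are given in \cite{GK}. These works rely on translation invariance.

There is a parallel literature on branching processes. The strong laws of Nerman \cite{Ne} and of Andr\'e and Duchamps \cite{AD} concern the positive recurrent regime, under further integrability conditions. Jonckheere and Saglietti \cite{JS} go beyond that regime by $L^2$ methods, under assumptions on the asymptotics of the underlying motion.

Our proofs use several known ideas. The tree representation is from \cite{BT22,MM,Ja21}. Comparing an urn with its mean flow is standard in stochastic approximation \cite{Be}; see also \cite{MV,BR}. Cutting a family tree at the returns to one type is a standard device for multitype branching processes. The smoothing argument behind Theorem \ref{thm:ratio} adapts that of Kingman and Orey \cite{KO}. The main new step is an entropy estimate for smoothed renewal sequences (Lemma \ref{lem:entropy}). It shows that the generations at which the urn is far from its mean are too few to survive Poisson averaging.

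\subsection{Discussion on the assumptions}
Condition (A) holds whenever $\bE\tau^{2/3}<\infty$, and requires no regularity of the law of $\tau$. Condition (B) allows heavier tails in exchange for some regularity. For example, it covers reflected simple random walk, for which $a_n$ is of order $n/\sqrt{\log n}$.

In the examples of Theorem \ref{thm:sharp}, an early draw occasionally begins a very long excursion. Its descendants later return to $0$ at about the same time, and outweigh all the other mass at $0$. The same effect shows that some restriction on $U_0$ is needed in Theorem \ref{thm:main}; see Remark \ref{rem:initial}. Our conditions are optimal as conditions on the decay of $\Fb$ and $u$. We do not claim that they are necessary for an individual matrix.

\subsection{Outline}
Section \ref{sec:coupling} represents the urn by a random analogue of the sequence $(u_k)$. Section \ref{sec:proofs} proves Theorems \ref{thm:ratio} and \ref{thm:main} and Corollary \ref{cor:pos}. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}. Section \ref{sec:star} gives an application to a reinforced random walk. The letters $c,C$ denote positive constants that may change from line to line.

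\section{Coupling of the urn with a branching Markov chain}\label{sec:coupling}

We use two standard facts. First, if $X$ is Poisson or a sum of independent Bernoulli variables, with mean $s$, then
\begin{equation}\label{eq:chernoff}
\bP(|X-s|\ge x)\le2e^{-x^2/(3s)},\qquad0\le x\le s.
\end{equation}
Second, let $X_n\ge0$ be uniformly bounded and $\FF_{n+1}$-measurable. Then a.s.\ the series $\sum X_n$ and $\sum\bE[X_n\mid\FF_n]$ converge or diverge together, and if they diverge, their partial sums are asymptotically equivalent. We call this the conditional Borel--Cantelli lemma; see \cite{Fr}.

\subsection{Weighted Yule tree}
A root $\rt$, born at time $0$, has children at the times of a Poisson process of rate $t$. Every other vertex $w$ independently has children at rate $1$ after its birth time $\sigma_w$. Vertices carry their Ulam--Harris labels. The generation $|w|$ is counted so that $|\rt|=-1$. Let $\GG$ be the $\sigma$-field of all birth times. For $d\ge0$ and $g\ge0$,
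\begin{equation}\label{eq:intensity}
\bE\sum_{|w|=d}g(\sigma_w)=t\int_0^\infty g(s)\frac{s^d}{d!}\,ds.
\end{equation}

Let $M_w$ be the a.s.\ limit of $e^{-s}$ times the size at time $s$ of the subtree of $w$. By the classical theory of the Yule process (see \cite[Section 3.2]{Ja21}), $M:=M_\rt$ has the Gamma$(t)$ law. For $w\ne\rt$, the variable $e^{\sigma_w}M_w$ is standard exponential and independent of $\sigma_w$. The sum of $M_{w'}$ over the children $w'$ of $w$ is at most $M_w$ and has the same mean, so it equals $M_w$. Together with \eqref{eq:intensity}, this gives
\begin{equation}\label{eq:mass}
\sum_{|w|=d}M_w=M,\qquad\bE\sum_{|w|=d}M_w^2=t2^{-d}.
\end{equation}

List the non-root vertices in order of birth as $w_0,w_1,\dots$, and put $\TT_n:=\{\rt,w_0,\dots,w_{n-1}\}$. By \eqref{eq:intensity}, the expected number of vertices of generation $d$ born by time $d/3$ is at most $t(e/3)^{d+1}$, which is summable. Since $\sigma_{w_n}=\log n+O(1)$, it follows that a.s.
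\begin{equation}\label{eq:height}
|w|+1\le4\log m\quad\text{for all }w\in\TT_m,\text{ for all large }m.
\end{equation}

\subsection{Branching Markov chain}
Assign colors $W_w$ independently of $\GG$. The children of the root receive independent colors with law $U_0/t$. The children of any other vertex $w$ receive conditionally independent colors with law $R_{W_w}$.

Let $\FF_n$ be generated by $w_0,\dots,w_{n-1}$ and their colors. Let $\lambda_n$ give mass $t/(n+t)$ to the root and $1/(n+t)$ to each other vertex of $\TT_n$. Given $\FF_n$, the parent of $w_n$ has law $\lambda_n$. Hence we may, and do, take $Z_n=W_{w_n}$. Define
\[
\hat u_k:=\frac1M\sum_{|w|=k}M_w\bone_{\{W_w=0\}}\in[0,1],\qquad\hat p(s):=\sum_kq_s(k)\hat u_k.
\]

\subsection{Representation lemmas}

\begin{lem}\label{lem:flow}
Let $g:S\to[0,1]$. Almost surely, for all large $m$ and all $n$ with $m\le n\le\exp(m^{1/4})$,
\[
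|\mu_ng-\mu_mP_{\log(n/m)}g|\le m^{-1/3}.
\]
\end{lem}

\begin{proof}
The matrix $A_k:=I+(R-I)/(k+t+1)$ is stochastic, and
\[
\mu_{k+1}=\mu_kA_k+\frac{R_{Z_k}-\mu_kR}{k+t+1}.
\]
Thus $\mu_kA_k\cdots A_{n-1}g$, for $m\le k\le n$, is a martingale with increments bounded by $1/(k+1)$. Azuma's inequality gives
\[
\bP\bigl(|\mu_ng-\mu_mA_m\cdots A_{n-1}g|>\tfrac12m^{-1/3}\bigr)\le2\exp(-m^{1/3}/8).
\]
This is summable over the pairs $(m,n)$ in the statement. Finally, $A_k-P_{\log((k+1)/k)}$ has norm $O(k^{-2})$ on $\ell_\infty$, so $A_m\cdots A_{n-1}-P_{\log(n/m)}$ has norm $O(1/m)$.
\end{proof}

\begin{lem}\label{lem:compare}
If $\log p(s)=o(s^{1/3})$, then a.s.
\[
\mu_{n,0}=(1+o(1))\,\hat p(\log n)+o(p(\log n)).
\]
\end{lem}

\begin{proof}
Put $g_k(\rt):=(U_0R^k)_0/t$, and $g_k(w):=R^{k-|w|}(W_w,0)$ for $0\le|w|\le k$. For $|w|>k$, let $g_k(w)$ be the value of $g_k$ at the ancestor of $w$ in generation $k$. Then $(\lambda_mg_k)_m$ is a martingale with increments bounded by $1/(m+1)$. By \eqref{eq:mass}, its limit is $\hat u_k$. Azuma's inequality and the Borel--Cantelli lemma show that a.s.
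\begin{equation}\label{eq:uk}
\max_{k\le m}|\lambda_mg_k-\hat u_k|\le m^{-1/3}\quad\text{for all large }m.
\end{equation}

Take $s=\log n$, $m=\lceil s^5p(s)^{-6}\rceil$ and $r=\log m$. Then $r=o(s^{1/3})$ and $m^{-1/3}=o(p(s))$. By Lemma \ref{lem:flow}, $\mu_{n,0}$ is eventually within $m^{-1/3}$ of
\[
(\mu_mP_{s-r})_0=\sum_{w\in\TT_m}\lambda_m(w)\sum_kq_{s-r}(k-|w|-1)\,g_k(w).
\]
By \eqref{eq:chernoff} and \eqref{eq:height}, the terms with $|k-s|>3\sqrt{rs}$ contribute $O(1/m)$, both here and in $\hat p(s)$. For the remaining $k$, and $0\le d\le4r$,
\[
\log\frac{q_{s-r}(k-d)}{q_s(k)}=r+k\log\Bigl(1-\frac rs\Bigr)+\sum_{i=0}^{d-1}\log\frac{k-i}{s-r}=O\bigl(r^{3/2}s^{-1/2}\bigr)=o(1).
\]
The lemma now follows from \eqref{eq:uk}.
\end{proof}

\subsection{Decomposition at the returns to $0$}\label{sub:returns}
The sequence $(\hat u_k)$ depends on the colors only through the set $\OO$ of vertices of color $0$. We can generate $\OO$ as follows. For each $w\ne\rt$, color the subtree of $w$ by an independent branching chain in which $w$ has color $0$. Let $\CC(w)$ consist of the strict descendants of $w$ that have color $0$ in this coloring, with no vertex of color $0$ strictly between them and $w$. Define $\CC(\rt)$ in the same way, from an independent copy of the original coloring. By the branching property, we may take $\OO$ to be the smallest set that contains $\CC(\rt)$, and contains $\CC(w)$ whenever it contains $w$.

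Let $\tau'\ge0$ be the hitting time of $0$ for the chain started from $U_0/t$. For $g\ge0$ and $w\ne\rt$, conservation of mass in each generation gives
\begin{equation}\label{eq:one}
\begin{split}
\bE\Bigl[\sum_{w'\in\CC(w)}M_{w'}g(|w'|)\Bigm|\GG\Bigr]&=M_w\,\bE g(|w|+\tau),\\
\bE\Bigl[\sum_{w'\in\CC(\rt)}M_{w'}g(|w'|)\Bigm|\GG\Bigr]&=M\,\bE g(\tau').
\end{split}
\end{equation}
The vertices of $\CC(w)$ have disjoint subtrees, so their total mass is at most $M_w$. Taking $g=1$ in \eqref{eq:one}, we get for every $w$
\begin{equation}\label{eq:conserve}
\sum_{w'\in\CC(w)}M_{w'}=M_w\qquad\text{a.s.}
\end{equation}

Let $(\rho_k)_{k\ge0}$ be a probability vector with finite mean, and put $\varphi(d):=\sum_k\rho_ku_{k-d}$. Then $\varphi(d)\le\sum_{k\ge d}\rho_k$, and the renewal equation gives $\varphi(d)=\rho_d+\bE\varphi(d+\tau)$. Define
\begin{align*}
\xi_w&:=\sum_{w'\in\CC(w)}M_{w'}\bigl(\rho_{|w|}+\varphi(|w'|)-\varphi(|w|)\bigr),\qquad w\neq\rt,\\
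\xi_\rt&:=\sum_{w'\in\CC(\rt)}M_{w'}\bigl(\varphi(|w'|)-\varphi(0)\bigr).
\end{align*}
Since $\sum_d\varphi(d)<\infty$, we may telescope, using \eqref{eq:conserve}, to obtain
\begin{equation}\label{eq:decomp}
M\sum_k\rho_k(\hat u_k-u_k)=\xi_\rt+\sum_{w\in\OO}\xi_w.
\end{equation}
Given $\GG$, the $\xi_w$ are independent and centered, and $|\xi_w|\le M_w$. The event $\{w\in\OO\}$ depends only on the sets $\CC(\cdot)$ of the strict ancestors of $w$. So, given $\GG$, the variables $\bone_{\{w\in\OO\}}\xi_w$ are martingale differences in the order of birth. In particular, by \eqref{eq:mass},
\begin{equation}\label{eq:deep}
\bE\Bigl(\sum_{w\in\OO,\,|w|>K}\xi_w\Bigr)^2\le t2^{-K}.
\end{equation}

Finally, every color other than $0$ can be reached from $0$ by a path that does not return to $0$. Hence, if $U_0$ has finite support, there is an $l_0$ such that
\begin{equation}\label{eq:hit}
\bP(\tau'=k)\le C\sum_{l=1}^{l_0}f_{k+l},\qquad k\ge1.
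\end{equation}

\section{Proofs of the Main Results}\label{sec:proofs}

We begin with a smoothing inequality. For any sequence $(b_k)$ in $[0,1]$, any $s\ge1$ and any $0<\eps\le1$,
\begin{equation}\label{eq:KO}
\Bigl|\sum_kq_s(k)(b_{k+1}-b_k)\Bigr|\le\eps\sum_kq_s(k)b_k+2e^{-\eps^2s/6}.
\end{equation}
Indeed, the sum on the left equals $\sum_kq_s(k)(k/s-1)b_k$. The terms with $|k-s|>\eps s$ are bounded by the Cauchy--Schwarz inequality and \eqref{eq:chernoff}.

\subsection{Proof of Theorem \ref{thm:ratio}}
If $U_{n,x}>0$ for some $n$, then $\sum_k\mu_{k,x}=\infty$, so $x$ is drawn infinitely often. By irreducibility, $U_{n,v}\to\infty$ for every $v$. The conditional Borel--Cantelli lemma therefore gives
\begin{equation}\label{eq:levy}
N_{n,v}\sim\sum_{k\le n}\mu_{k,v},\qquad U_{n,v}\sim\sum_{k\le n}(\mu_kR)_v.
\end{equation}
As $U_n$ increases with $n$, it follows that for each $x,z$,
\begin{equation}\label{eq:double}
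U_{2n,z}\ge\tfrac14R(x,z)U_{n,x}\quad\text{for all large }n.
\end{equation}

Fix $0<r<1$. By recurrence, $u_k>r^k$ for some $k\ge1$. Choose a finite set $A\ni0$ with $R_A^k(0,0)\ge r^k$, where $R_A$ is $R$ with the entries outside $A\times A$ replaced by zero. The function $h:=\sum_{i=0}^{k-1}r^{-i}R_A^i\bone_{\{0\}}$ is supported on $A$ and satisfies $Rh\ge rh$. Thus $V_n:=1+U_nh$ increases to infinity with bounded increments, and
\[
\bE\bigl[(V_{n+1}-V_n)/V_n\mid\FF_n\bigr]\ge(r-o(1))/n.
\]
By the conditional Borel--Cantelli lemma,
\[
\log V_n\sim\sum_{i<n}(V_{i+1}-V_i)/V_i\ge(r-o(1))\log n.
\]
Iterating \eqref{eq:double} along paths from $A$ to $v$ gives $U_{2^ln,v}\ge cV_n$ for a fixed $l$ and all large $n$. Since $r<1$ was arbitrary, $U_{n,v}=n^{1-o(1)}$.

Now take $m=\lceil\sqrt n\rceil$ and $s=\log(n/m)$. Apply \eqref{eq:KO} with $b_k=(\mu_mR^k)_v$, and Lemma \ref{lem:flow} with $g=\bone_{\{v\}}$ and $g=R\bone_{\{v\}}$. For each $\eps\in(0,1)$ there is $c_\eps>0$ with
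\[
|(\mu_nR)_v-\mu_{n,v}|\le\eps\mu_{n,v}+O(n^{-c_\eps}).
\]
Since $\mu_{n,v}=n^{-o(1)}$, we obtain $(\mu_nR)_v\sim\mu_{n,v}$. By \eqref{eq:levy}, $N_{n,v}\sim U_{n,v}$.

By Fatou's lemma, every coordinatewise limit point $\nu'\in[0,\infty]^S$ of $U_n/U_{n,0}$ satisfies $\nu'R\le\nu'$ and $\nu'_0=1$. Irreducibility makes its entries finite. A subinvariant measure of an irreducible recurrent chain is a multiple of the invariant measure \cite[Chapter 5]{Se}. Hence $\nu'=\nu$. \qed

\subsection{Renewal estimates}
In this subsection we assume (A). Put $\theta(x):=\bE[\tau;\tau\le x]$, so that $\theta(x)\le Cx^{1/3}$. Fix a positive multiple $k_0$ of the period such that $u_k>0$ for all multiples $k\ge k_0$ of the period. Define
\[
\psi(x):=\frac{\Fb(x\vee k_0)}{\theta(x\vee k_0)},\qquad\Psi(x):=1+\int_0^x\psi,\qquad\kappa(x):=x^{-1/3}\Psi(x).
\]
The function $\psi$ is non-increasing, so $\Psi$ is concave.

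\begin{lem}\label{lem:Psi}
We have $u_k\ge ce^{-\Psi(k)}$ for all multiples $k\ge k_0$ of the period. Moreover, $\sum_{i\ge0}\kappa(2^i)^{1/3}<\infty$. In particular, $\Psi(x)=o(x^{1/3})$.
\end{lem}

\begin{proof}
We show by induction that $u_{k_0+k}\ge ce^{-\Psi(k)}$ for all multiples $k\ge0$ of the period. Choose $c$ so that this holds for $k\le k_0$. For $k>k_0$, use $\Psi(k)-\Psi(k-x)\ge x\psi(k)$ to get
\[
u_{k_0+k}\ge\sum_{x\le k}f_xu_{k_0+k-x}\ge ce^{-\Psi(k)}\sum_{x\le k}f_x\bigl(1+x\psi(k)\bigr)=ce^{-\Psi(k)}.
\]

In the rest of the proof, $d$ and $D$ range over the powers of two that are at least $k_0$. Group them according to the integer $i$ with $2^i\le\theta(d)<2^{i+1}$; these integers are bounded below. If $d\le D$ lie in group $i$, then $\Fb(d)\le\theta(D)/d+\Fb(D)$ gives
\[
d^{2/3}\psi(d)\le2d^{-1/3}+C2^{-i}(d/D)^{2/3}.
\]
Take $D$ to be the largest element of the group, or let $D\to\infty$ if the group is infinite. Summing cube roots yields $\sum_d(d^{2/3}\psi(d))^{1/3}<\infty$. Also
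\[
\kappa(D)\le CD^{-1/3}+\sum_{d<D}(d/D)^{1/3}d^{2/3}\psi(d).
\]
The claim follows by subadditivity of the cube root.
\end{proof}

Let $T$ be a large power of two. We use the following notation, suppressing the dependence on $T$:
\[
y_j:=\sum_iq_T(i)u_{i+j}\quad(j\in\mathbb Z),\qquad L:=\Psi(7T)+\log T,\qquad\eta:=6\sqrt{L/T}.
\]
By Lemma \ref{lem:Psi}, $L=o(T^{1/3})$ and $\eta=o(T^{-1/3})$. For $0\le j\le5T$,
\begin{equation}\label{eq:y}
e^{-L}\le y_j\le1,\qquad|\log y_{j+1}-\log y_j|\le\eta.
\end{equation}
For the lower bound, keep one term with $i=T+O(1)$ and $i+j$ a multiple of the period. The last bound then follows from \eqref{eq:KO} with $\eps=4\sqrt{L/T}$.

Let $\mathcal I$ and $\mathcal I'$ be the sets of integers in $[T/2,4T]$ and $[T/4,5T]$, respectively. For $j\in\mathcal I'$ put $h_j:=y_{j-\tau}/y_j$. The renewal equation gives $\bE h_j=1$. We measure the spread of $h_j$ with the convex function
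\begin{equation}\label{eq:Phi}
\Phi(x):=\int_0^\infty e^s\min(x^2e^{-2s},1)\,ds=
\begin{cases}x^2,&|x|\le1,\\2|x|-1,&|x|>1.\end{cases}
\end{equation}
Note that $\Phi(ax)\le(a+a^2)\Phi(x)$ for $a\ge0$. Put
\[
\Delta_j:=\bE\Phi(h_j-1),\qquad\Sigma_T:=L+\sum_{j\in\mathcal I'}\Delta_j.
\]

\begin{lem}\label{lem:entropy}
As $T$ runs through the large powers of two,
\[
L\max_{j\in\mathcal I'}\bE|h_j-1|\longrightarrow0\qquad\text{and}\qquad\sum_TT^{-1/2}\Sigma_T<\infty.
\]
\end{lem}

\begin{proof}
For $k_0\le\ell\le T$, we have $\theta(\ell)\psi(x)\le\Fb(x)$ when $x\ge\ell$. Hence
\begin{equation}\label{eq:thetaL}
\theta(\ell)L\le C\ell^{1/3}\bigl(\Psi(\ell)+\log T\bigr)+CT^{1/3}.
\end{equation}
In particular $\theta(\sqrt T)L\le CT^{1/3}$. By \eqref{eq:y}, $h_j\ge1-\eta\tau$ when $\tau\le\sqrt T$. Therefore
\[
L\,\bE|h_j-1|=2L\,\bE(1-h_j)^+\le2\eta\,\theta(\sqrt T)L+2L\Fb(\sqrt T)=o(1).
\]

For the second claim, let $k_0\le\ell\le T/4$. On $\{\tau\le\ell\}$ use $\Phi(h-1)\le C(h-1-\log h)$, and on $\{\tau>\ell\}$ use $\Phi(h-1)\le C(h+1)$, with the same $C$. Since $\bE h_j=1$, this gives
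\[
\Delta_j\le C\Bigl(2\Fb(\ell)+\sum_{x\le\ell}f_x(\log y_j-\log y_{j-x})\Bigr).
\]
The sum of $\log y_j-\log y_{j-x}$ over $j\in\mathcal I'$ telescopes, and is at most $xL$ by \eqref{eq:y}. Consequently,
\begin{equation}\label{eq:entropy}
\sum_{j\in\mathcal I'}\Delta_j\le C\bigl(T\Fb(\ell)+\theta(\ell)L\bigr).
\end{equation}

Write $\kappa_*:=\kappa(T^{3/4})\in[T^{-1/4},1]$, and choose $\ell=\kappa_*^{-1/2}T^{3/4}\le T^{7/8}$. By concavity,
\[
\Psi(\ell)\le\kappa_*^{-1/2}\Psi(T^{3/4})=\kappa_*^{1/2}T^{1/4}.
\]
Now (A), \eqref{eq:thetaL} and \eqref{eq:entropy} give
\[
T^{-1/2}\Sigma_T\le C\kappa(T^{3/4})^{1/3}+CT^{-1/6}.
\]
Each interval $(2^{i-1},2^i]$ contains at most two of the numbers $T^{3/4}$, and $\kappa\le2\kappa(2^i)$ on it. Lemma \ref{lem:Psi} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:compare} and Theorem \ref{thm:ratio}, it is enough to prove
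\begin{equation}\label{eq:goal}
\log p(s)=o(s^{1/3})\qquad\text{and}\qquad\hat p(s)/p(s)\longrightarrow1\quad\text{a.s.}
\end{equation}
Throughout, $T$ runs through the large powers of two.

\begin{proof}[Proof of \eqref{eq:goal} under (A)]
Put $\hat y_j:=\sum_iq_T(i)\hat u_{i+j}$ for $j\ge0$. We first show that $\hat y_j/y_j$ is close to $1$ for all but $o(\sqrt T)$ indices $j\in\mathcal I$.

Fix $\eps>0$ and let $K:=\lceil10L\rceil$. For $j\in\mathcal I$, apply \eqref{eq:decomp} with $\rho_k=q_T(k-j)$, for which $\varphi(d)=y_{j-d}$. Writing $\zeta_{w,j}:=\xi_w/y_j$, we have
\begin{equation}\label{eq:three}
M\Bigl(\frac{\hat y_j}{y_j}-1\Bigr)=\zeta_{\rt,j}+\sum_{w\in\OO,\,|w|\le K}\zeta_{w,j}+\sum_{w\in\OO,\,|w|>K}\zeta_{w,j}.
\end{equation}

\emph{Step 1: the first and third terms.} By \eqref{eq:deep} and \eqref{eq:y}, the third term has second moment at most $te^{2L}2^{-K}\le tT^{-4}$. For the first term, Jensen's inequality with \eqref{eq:one} and \eqref{eq:conserve}, followed by \eqref{eq:hit} and \eqref{eq:y}, gives
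\begin{align*}
\bE\Phi(\zeta_{\rt,j}/M)\le\bE\Phi\Bigl(\frac{y_{j-\tau'}}{y_j}-1\Bigr)
&\le C\sum_{l=1}^{l_0}\bE\Phi\Bigl(\frac{y_{j+l}}{y_j}h_{j+l}-1\Bigr)\\
&\le C\sum_{l=1}^{l_0}(\Delta_{j+l}+\eta^2).
\end{align*}
As $T\eta^2=36L$, it follows that $\sum_{j\in\mathcal I}\bP(|\zeta_{\rt,j}|>\eps M)\le C_\eps\Sigma_T$.

\emph{Step 2: the second term.} Let $0\le|w|\le K$ and $i:=j-|w|\in\mathcal I'$. Then $\rho_{|w|}=0$, and $y_i/y_j\le e^{\eta K}\le2$. We can write
\[
\zeta_{w,j}=\frac{y_i}{y_j}\,e^{-\sigma_w}\chi_{w,i},\qquad
\chi_{w,i}:=e^{\sigma_w}\sum_{w'\in\CC(w)}M_{w'}\Bigl(\frac{y_{i-|w'|+|w|}}{y_i}-1\Bigr).
\]
The variable $\chi_{w,i}$ is independent of $\sigma_w$, and its law does not depend on $w$. Let $\chi_i$ have this law. Jensen's inequality, \eqref{eq:one} and \eqref{eq:conserve} give
\[
\bE\bigl[\Phi\bigl(\chi_{w,i}/(e^{\sigma_w}M_w)\bigr)\bigm|\GG\bigr]\le\Delta_i.
\]
Since $e^{\sigma_w}M_w$ is standard exponential, $\bE\Phi(\chi_i)\le3\Delta_i$.

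Put $V_j:=\sum_{0\le|w|\le K}\bE\min(\zeta_{w,j}^2,1)$. Use \eqref{eq:intensity}, sum over $d$ with $i=j-d$ fixed, and then use \eqref{eq:Phi}. This gives
\begin{equation}\label{eq:V}
\sum_{j\in\mathcal I}V_j\le t\sum_{i\in\mathcal I'}\sum_{d\ge0}\int_0^\infty\frac{s^d}{d!}\,\bE\min(4\chi_i^2e^{-2s},1)\,ds
=t\sum_{i\in\mathcal I'}\bE\Phi(2\chi_i)\le C\Sigma_T.
\end{equation}

Let $\zeta'_{w,j}:=\zeta_{w,j}\bone_{\{|\zeta_{w,j}|\le1\}}$. The probability that this truncation changes any term with $0\le|w|\le K$ is at most $V_j$. By the martingale structure described after \eqref{eq:decomp}, the sum
\[
\sum_{w\in\OO,\,|w|\le K}\bigl(\zeta'_{w,j}-\bE[\zeta'_{w,j}\mid\GG]\bigr)
\]
has second moment at most $V_j$. By \eqref{eq:one} and \eqref{eq:mass}, the centering terms have total absolute value at most
\[
\sum_{0\le|w|\le K}\bE\bigl[|\zeta_{w,j}|\bigm|\GG\bigr]\le\gamma_TM,\qquad\gamma_T:=2(K+1)\max_{i\in\mathcal I'}\bE|h_i-1|.
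\]
Here $\gamma_T\to0$ by Lemma \ref{lem:entropy}. Thus the second term in \eqref{eq:three} exceeds $\eps+\gamma_TM$ in absolute value with probability at most $(1+\eps^{-2})V_j$.

\emph{Step 3: counting exceptional indices.} Let
\[
\mathcal B_T:=\bigl\{j\in\mathcal I:\ |\hat y_j/y_j-1|>\eps+2\eps/M+\gamma_T\bigr\}.
\]
Steps 1 and 2 show that $\bE|\mathcal B_T|\le C_\eps\Sigma_T$. By Lemma \ref{lem:entropy}, $\sum_TT^{-1/2}|\mathcal B_T|<\infty$ a.s. In particular $|\mathcal B_T|=o(\sqrt T)$ a.s.

\emph{Step 4: averaging.} Let $2T\le s\le4T$. Then
\[
p(s)=\sum_{j\ge0}q_{s-T}(j)y_j,\qquad\hat p(s)=\sum_{j\ge0}q_{s-T}(j)\hat y_j.
\]
The indices outside $\mathcal I$ have total weight $O(e^{-cT})$. So $p(s)\ge e^{-L}/2$, which proves the first part of \eqref{eq:goal}. For $j\in\mathcal I$,
\[
q_{s-T}(j)\hat y_j=\sum_{k\ge j}q_s(k)\hat u_k\binom kj\Bigl(1-\frac Ts\Bigr)^j\Bigl(\frac Ts\Bigr)^{k-j}\le\frac C{\sqrt T}\,\hat p(s).
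\]
Indeed, $T/s\in[\frac14,\frac12]$, so the binomial probabilities are $O(k^{-1/2})$, and $k\ge T/2$. The same bound holds without hats. Hence, uniformly in $s\in[2T,4T]$,
\[
|\hat p(s)-p(s)|\le\Bigl(\eps+\frac{2\eps}M+\gamma_T\Bigr)p(s)+\frac{C|\mathcal B_T|}{\sqrt T}\bigl(\hat p(s)+p(s)\bigr)+Ce^{-cT}.
\]
Therefore $\limsup_{s\to\infty}|\hat p(s)/p(s)-1|\le\eps+2\eps/M$ a.s. Let $\eps\downarrow0$ along a sequence.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal} under (B)]
The identity $\sum_{i\le k}u_i\Fb(k-i)=1$ gives $\Fb(k)\le k^{\beta-1+o(1)}$. By \eqref{eq:hit}, the same bound holds for the tail of $\tau'$.

For $s\in[T,2T]$, use \eqref{eq:decomp} with $\rho=q_s$, and write $\varphi_s(x)=\sum_kq_s(k+x)u_k$ for the corresponding $\varphi$. By \eqref{eq:chernoff}, $p(s)=T^{-\beta+o(1)}$ uniformly in $s$, which gives the first part of \eqref{eq:goal}. Moreover,
\[
g(x):=\sup_{T\le s\le2T}\Bigl|\frac{\varphi_s(x)}{p(s)}-1\Bigr|\le
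\begin{cases}
T^{-1/5},&0\le x\le T^{1/4},\\
T^{o(1)},&0\le x\le T/2,\\
T^{\beta/2+o(1)},&x\ge0.
\end{cases}
\]
For the first bound, $q_s(k+x)/q_s(k)=1+O(T^{-1/4}\log T)$ when $|k-s|\le\sqrt T\log T$, and the other $k$ are negligible by \eqref{eq:chernoff}. For the second, only $k\in[T/4,3T]$ matter. For the third, use
\[
\varphi_s(x)\le CT^{-1/2}\sum_{k\le\sqrt T}u_k+\sup_{k>\sqrt T}u_k.
\]

Let $K:=\lceil10\log T\rceil$. For $0\le d\le K$, both $\bE g(d+\tau)$ and $\bE g(\tau')$ are at most
\[
T^{-1/5}+T^{(\beta-1)/4+o(1)}+T^{3\beta/2-1+o(1)}\le T^{-c},
\]
because $\beta<2/3$. Also $g(d)$ and $q_s(d)/p(s)$ are at most $T^{-1/5}$. By \eqref{eq:one} and \eqref{eq:mass},
\[
\bE\sup_{T\le s\le2T}\frac1{p(s)}\sum_{-1\le|w|\le K}|\xi_w|\le CKT^{-c},
\]
which is summable in $T$.

By \eqref{eq:deep}, the remaining part of \eqref{eq:decomp}, divided by $p(s)$, has second moment $O(T^{-4})$. This is summable over all $T$ and all $s\in[T,2T]\cap T^{-1}\mathbb Z$. So $\hat p/p\to1$ a.s.\ along these grid points. Since $p$ and $\hat p$ are $1$-Lipschitz and $1/T=o(p(s))$, the convergence holds along all real $s$.
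\end{proof}

\subsection{Proof of Corollary \ref{cor:pos}}
Here (A) holds, $p(s)\to\pi_0$ and $\nu=\pi/\pi_0$. Let $A\subset S$ be a finite set of positive $U_0$-mass. Keep only the children of the root with colors in $A$, together with their descendants. The result is the colored tree of the urn started from the restriction of $U_0$ to $A$. Theorem \ref{thm:main} applied to that urn gives
\[
\liminf_{n\to\infty}\frac{N_{n,v}}{n+1}\ge\frac{\pi_v}M\sum_{|w|=0,\,W_w\in A}M_w\qquad\text{a.s.}
\]
As $A\uparrow S$, the right side increases to $\pi_v$ by \eqref{eq:mass}. Both $N_n/(n+1)$ and $\pi$ are probability vectors, so their $\ell_1$ distance is $2\sum_v(\pi_v-N_{n,v}/(n+1))^+$. This tends to $0$ by dominated convergence. The statement for $U_n$ follows from $U_{n+1}=U_0+N_nR$ and $\pi R=\pi$. \qed

\section{Urns without a strong law}\label{sec:sharp}

The last assertion of Theorem \ref{thm:sharp} follows from \eqref{eq:fail}. Suppose that $U_{n,0}/b_n$ had a limit in $(0,\infty)$ with positive probability. Fatou's lemma would give $\liminf\bE U_{n,0}/b_n>0$. Then \eqref{eq:fail} would make $U_{n,0}/b_n$ a.s.\ unbounded, a contradiction.

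Let $(f_k)_{k\ge1}$ be a probability vector with $f_1>0$ and unbounded support. All our examples have the form
\[
R(0,k-1)=f_k,\qquad R(k,k-1)=1\qquad(k\ge1).
\]
This matrix is irreducible, aperiodic and recurrent, and $\tau$ has law $f$. We take $t=1$ and put
\[
m_k:=\lceil\exp(k^{1/3})\rceil,\qquad n_k:=\lceil m_ke^k\rceil,\qquad G_k:=k^{-1/2}\sum_{i\le\sqrt k}u_i.
\]

\begin{lem}\label{lem:echo}
Let $b_n>0$ and $0\le H_k\le\min\{G_k/b_{n_k},\exp(k^{3/10})\}$ be deterministic. Suppose that for each $A\ge1$, a.s.\ $H_{Z_i+1}\ge Ai$ for infinitely many $i$. Then $\limsup_n\mu_{n,0}/b_n=\infty$ a.s. The hypothesis holds if, for each $A\geq1$,
\begin{equation}\label{eq:test}
\sum_{i\ge1}\mu_{i,0}\,\bP(H_\tau\ge Ai)=\infty\qquad\text{a.s.}
\end{equation}
\end{lem}

\begin{proof}
Fix $A\ge1$, $\eps>0$ and a large $i_0$. Let $i\ge i_0$ be the first index with $H_{Z_i+1}\ge Ai$, and put $k=Z_i+1$ and $m=m_k$. Since $i\le\exp(k^{3/10})$, the number $k$ is large and $i<m$.

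Let $X$ be the size of the subtree of $w_i$ in $\TT_m$. Given $\FF_{i+1}$, this subtree grows as a classical P\'olya urn with initial weights $1$ and $i+1$. So $X-1$ is beta-binomial, with non-increasing point probabilities of which the first is $(i+1)/m$. Hence $X\ge\eps m/(i+1)$ with probability at least $1-\eps$.

With probability tending to $1$ as $i_0\to\infty$, both \eqref{eq:height} and the bound of Lemma \ref{lem:flow} for $g=\bone_{\{0\}}$ hold at $m$. Every vertex counted by $X$ then adds unit mass of a color in $[k-\sqrt k,k]$. For such a color $l$, and $s=\log(n_k/m)=k+o(1)$,
\[
P_s(l,0)=\sum_{a\ge0}q_s(l+a)u_a\ge cG_k.
\]
On these events,
\[
\mu_{n_k,0}\ge c\eps G_k/i-m^{-1/3}\ge\tfrac12c\eps G_k/i\ge\tfrac12c\eps Ab_{n_k},
\]
where $c$ is absolute and we used $G_k\ge k^{-1/2}$. Thus $\sup_n\mu_{n,0}/b_n\ge c\eps A/2$ with probability at least $1-\eps$. Let $A\to\infty$ and then $\eps\to0$.

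For the last claim, Theorem \ref{thm:ratio} gives $U_{i,k-1}\ge f_kN_{i-1,0}\ge f_kU_{i,0}/2$ for all $k$, once $i$ is large. Now apply the conditional Borel--Cantelli lemma.
\end{proof}

In the next two subsections, $U_0=\delta_0$ and $b_n:=\bE\mu_{n,0}$. By the proof of Lemma \ref{lem:flow}, $\bE\mu_n=\delta_0A_0\cdots A_{n-1}$. This is the law of the chain after $D_n$ steps, where $D_n$ is a sum of independent Bernoulli variables with means $1/2,\dots,1/(n+1)$. In particular,
\begin{equation}\label{eq:mean}
b_n=\bE u_{D_n},\qquad\bE D_{n_k}=k+O(k^{1/3}).
\end{equation}

\subsection{Proof of Theorem \ref{thm:sharp}(i)}
\emph{Construction.} We build $f$ in stages, starting from the unit mass at $1$. Suppose that before stage $j\ge1$ we have a law $f'$ whose largest atom is at $B$. Take a large multiple $J$ of $4B$, and put
\[
x:=J^3,\qquad T:=J^4,\qquad\delta:=64BJ^{-2}=64Bx^{-2/3},\qquad g(k):=e^{k/x-2J}.
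\]
Move mass $\delta$ from $1$ to $x$, and mass $g(k)$ from $1$ to each integer $k\in(x,T]$. The latter masses total at most $J^4e^{-J}$. The next stage has $B=T$. We choose $J$ so large that the following hold.
\begin{itemize}
\item[(a)] For every $k\ge1$, the mass moved beyond $k$ at this stage is at most $2^{-j}\omega(k)k^{-2/3}$. This is possible because $\inf\omega>0$ and $\max_{k\le x}(k/x)^{2/3}/\omega(k)\to0$ as $x\to\infty$.
\item[(b)] $J^4e^{-J}\le\delta/2$ and $4\delta J\le1/(4B)$. Also $\delta$ is at most one tenth of its value at the previous stage, if there is one.
\item[(c)] The semigroup $P'_s$ of the finite chain defined by $f'$ satisfies $P'_s(l,0)\ge3/(4B)$ for $l<B$ and $s\ge J/3$. This is possible because that chain has mean return time at most $B$.
\end{itemize}
Let $f$ be the limiting law. By (a), it satisfies the required tail bound. By (b), $f_1>0$ and, at each stage, $\Fb(B)\le2\delta$. Coupling the chains defined by $f$ and $f'$ gives
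\begin{equation}\label{eq:couple}
P_s(l,0)\ge P'_s(l,0)-2\delta s\ge\frac1{2B}\qquad(l<B,\ J/3\le s\le2J).
\end{equation}
From now on we consider a late stage $j$. Constants do not depend on $j$.

\emph{An upper bound for the mean.} Let $k\le T$ have residue at least $x/4$ modulo $x$, and consider a renewal path with step law $f$ that visits $k$. If it reaches $k$ with no step in $(x,T]$, then its steps of size at most $B$ total at least $x/4$. So it takes at least $x/(4B)$ steps, and at most $J$ of the first $x/(4B)$ steps equal $x$. The expected number of such steps is $16J$. By \eqref{eq:chernoff}, this has probability at most $e^{-2J}\le g(k)$. The other paths contribute at most
\[
\sum_{a,b\ge0}u_a\,g(k-a-b)\,u_b=\frac{g(k)}{(1-\bE e^{-\tau/x})^2}\le\frac{3g(k)}{\delta^2}.
\]
Hence $u_k\le4g(k)\delta^{-2}$.

Let $\KK_j$ be the set of integers in $[T/2,T]$ with residue in $[x/2,3x/4]$ modulo $x$. Then $|\KK_j|\ge T/8$. For $k\in\KK_j$, \eqref{eq:chernoff} and \eqref{eq:mean} give $\bP(|D_{n_k}-k|\ge x/4)\le2e^{-cJ^2}$. Therefore
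\[
b_{n_k}\le Cg(k)\delta^{-2}.
\]

\emph{Choice of $H$.} For $k\in\KK_j$ we have $\sqrt k/B\ge32/\delta$. Counting only paths with steps of size at most $B$,
\[
G_k\ge J^{-2}\sum_{0\le l\le\sqrt k/B}(1-2\delta)^l\ge\frac c{\delta J^2}.
\]
So there is $c_0>0$ such that
\[
H_k:=\frac{c_0B}{Tg(k)}\le\frac{G_k}{b_{n_k}},\qquad k\in\KK_j.
\]
At late stages, $e^{3J/4}\le H_k\le e^{2J}\le\exp(k^{3/10})$. We use this definition at all late stages, and put $H_k=0$ for every other $k$.

\emph{Verification of \eqref{eq:test}.} Let $m=J^5$. Reaching a color $l\ge B$ requires a return time larger than $B$, so
\[
\bE\mu_m([B,\infty))\le\Fb(B)\,\bE D_m\le C\delta\log J\longrightarrow0\qquad(j\to\infty).
\]
By Lemma \ref{lem:flow} and \eqref{eq:couple}, the event
\[
\mathcal E_j:=\bigl\{\mu_{i,0}\ge1/(4B)\text{ for all }i\in[e^{J/2},e^{2J}]\bigr\}
\]
has probability tending to $1$. So a.s.\ infinitely many $\mathcal E_j$ occur. For fixed $A$ and large $j$, on $\mathcal E_j$,
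\[
\sum_{k\in\KK_j}f_k\sum_{1\le i\le H_k/A}\mu_{i,0}\ge\sum_{k\in\KK_j}\frac{g(k)H_k}{8AB}\ge\frac{c_0}{64A}.
\]
Summing over $j$ proves \eqref{eq:test}, and Lemma \ref{lem:echo} gives \eqref{eq:fail}. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(ii)}
Let $\alpha=1-\beta$, and define $f$ by
\begin{equation}\label{eq:sibuya}
\bE z^\tau=1-(1-z)^\alpha.
\end{equation}
The sequences $u_k$ and $\Fb(k)$ have generating functions $(1-z)^{-\alpha}$ and $(1-z)^{-\beta}$. Thus $u_k\sim k^{-\beta}/\Gamma(\alpha)$ and $\Fb(k)\sim k^{-\alpha}/\Gamma(\beta)$. We have $G_k\ge ck^{-\beta/2}$, and $b_{n_k}\le Ck^{-\beta}$ by \eqref{eq:mean} and \eqref{eq:chernoff}. So we may take $H_k=ck^{\beta/2}$ with $c$ small. Since $\beta\ge2/3$,
\[
\bP(H_\tau\ge Ai)\ge c_Ai^{-2\alpha/\beta}\ge c_A/i.
\]
It remains to show that $\sum_i\mu_{i,0}/i=\infty$ a.s.

Fix $m$. Mark every $w_i$ with $i\ge m$ and color $0$, together with all its descendants. For $n\ge m$, let $X_n$ be the $\lambda_n$-mass of the marked vertices. Then $X_m=0$. Iterating \eqref{eq:conserve} shows that the vertices of $\OO$ with exactly $m$ strict ancestors in $\OO$ have total mass $M$. They are all marked, so $X_n\to1$ a.s.

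Given $\FF_n$, the vertex $w_n$ is marked with probability at most $X_n+\mu_{n,0}$. Hence $X_n$ is at most $\sum_{i\ge m}\mu_{i,0}/i$ plus a centered martingale of variance at most $1/m$. It follows that
\[
\bP\Bigl(\sum_{i\ge m}\mu_{i,0}/i<\tfrac12\Bigr)\le\frac4m
\]
for every $m$. So the series diverges a.s. \qed

\begin{rem}\label{rem:initial}
Theorem \ref{thm:main} does not hold for every $U_0\in\ell_1$. Take \eqref{eq:sibuya} with $0<\beta\le1/3$, so that both (A) and (B) hold. Let $U_0$ be a probability vector with $\sum_kU_{0,k}\log(k+1)=\infty$. In Lemma \ref{lem:echo}, take $b_n=p(\log n)$ and $H_k=ck^{\beta/2}$. Since $\mu_i\ge U_0/(i+1)$, we have $\sum_i\bP(H_{Z_i+1}\ge Ai\mid\FF_i)=\infty$ for every $A$. Hence $\limsup U_{n,0}/a_n=\infty$ a.s.
\end{rem}

\section{Application to the reinforced walk on the star graph}\label{sec:star}

The following walk was studied in \cite[Section 4]{BJT} for uniformly ergodic $R$. Consider the star with vertex set $S=\{0,1,2,\dots\}$, center $0$, and a loop at the center. The vertices have initial weights $U_0$, and the walk starts at $0$. From the center, it moves to a vertex $v$ chosen proportionally to the weights. If $v\ne0$, it then steps back. On each arrival at the center, the row $R_v$ is added to the weights. Let $\Lambda_{n,v}$ be the weight of $v$ after $n$ steps.

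\begin{theorem}
If $R$ is irreducible and positive recurrent, then $\Lambda_{n,v}/n\to\pi_v/(2-\pi_0)$ a.s. If $R$ is null recurrent and the assumptions of Theorem \ref{thm:main} hold, then $\Lambda_{n,v}/a_n\to\nu_v/2$ a.s.
\end{theorem}

\begin{proof}
As observed in \cite{BJT}, the weights at successive arrivals at the center form the urn $(U_k)$. The $k$-th arrival occurs at time $2k-N_{k-1,0}$. Let $r_n$ be the number of arrivals by time $n$, so that $\Lambda_{n,v}=U_{r_n,v}$. In the first case, Corollary \ref{cor:pos} gives $r_n\sim n/(2-\pi_0)$, and the claim follows.

In the second case $a_n=o(n)$, so $r_n\sim n/2$. By \eqref{eq:KO} with $b_k=u_k$ and by \eqref{eq:goal}, $p'(s)/p(s)\to0$. Hence $a_{r_n}\sim a_n/2$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} M. Andr\'e and J.-J. Duchamps, Sharp $L\log L$ condition for supercritical Galton--Watson processes with countable types, arXiv:2503.05575.

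\bibitem{AK} K. B. Athreya and S. Karlin, Embedding of urn schemes into continuous time Markov branching processes and related limit theorems, \emph{Ann. Math. Statist.} 39 (1968).

\bibitem{BJT} A. Bandyopadhyay, S. Janson and D. Thacker, Strong convergence of infinite color balanced urns under uniform ergodicity, \emph{J. Appl. Probab.} 57 (2020). Numbering refers to arXiv:1904.06144.

\bibitem{BT17} A. Bandyopadhyay and D. Thacker, P\'olya urn schemes with infinitely many colors, \emph{Bernoulli} 23 (2017).

\bibitem{BT22} A. Bandyopadhyay and D. Thacker, A new approach to P\'olya urn schemes and its infinite color generalization, \emph{Ann. Appl. Probab.} 32 (2022).

\bibitem{Be} M. Bena\"im, Dynamics of stochastic approximation algorithms, \emph{S\'eminaire de Probabilit\'es XXXIII}, Springer, 1999.

\bibitem{BR} A. Blanc-Renaudie, A.s.\ convergence for infinite colour P\'olya urns associated with stable random walks, arXiv:2304.04542.

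\bibitem{Fr} D. Freedman, Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product, \emph{Ann. Probab.} 1 (1973).

\bibitem{GK} R. Gr\"ubel and Z. Kabluchko, Edgeworth expansions for profiles of lattice branching random walks, arXiv:1503.04616.

\bibitem{Ja04} S. Janson, Functional limit theorems for multitype branching processes and generalized P\'olya urns, \emph{Stochastic Process. Appl.} 110 (2004).

\bibitem{Ja21} S. Janson, A.s.\ convergence for infinite colour P\'olya urns associated with random walks, \emph{Ark. Mat.} 59 (2021); arXiv:1803.04207.

\bibitem{JMV} S. Janson, C. Mailler and D. Villemonais, Fluctuations of balanced urns with infinitely many colours, \emph{Electron. J. Probab.} 28 (2023); arXiv:2111.13571.

\bibitem{JS} M. Jonckheere and S. Saglietti, On laws of large numbers in $L^2$ for supercritical branching Markov processes beyond $\lambda$-positivity, arXiv:1711.05674.

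\bibitem{KO} J. F. C. Kingman and S. Orey, Ratio limit theorems for Markov chains, \emph{Proc. Amer. Math. Soc.} 15 (1964).

\bibitem{MM} C. Mailler and J.-F. Marckert, Measure-valued P\'olya urn processes, \emph{Electron. J. Probab.} 22 (2017), no.~26.

\bibitem{MV} C. Mailler and D. Villemonais, Stochastic approximation on non-compact measure spaces and application to measure-valued P\'olya processes, \emph{Ann. Appl. Probab.} 30 (2020); arXiv:1809.01461.

\bibitem{Ne} O. Nerman, On the convergence of supercritical general (C-M-J) branching processes, \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981).

\bibitem{Se} E. Seneta, \emph{Non-negative Matrices and Markov Chains}, 2nd ed., Springer, 1981.

\end{thebibliography}

\end{document}
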